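\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tf}{\tilde f}
\newcommand{\tF}{\tilde F}
\allowdisplaybreaks
\begin{document}
\title{The behavior of polarized channels\\ for arbitrary kernels and alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Ar{\i}kan's kernel and a binary symmetric-output channel $W$, Hassani and Urbanke showed that the Bhattacharyya parameters $Z_n$ which determine the error probability at rate $R$ satisfy $\log(-\log Z_n)=\frac n2+\frac{\sqrt n}{2}Q^{-1}(R/I(W))+o(\sqrt n)$. We prove a Gaussian law of this kind for every kernel of positive exponent, linear or not, on every finite alphabet, and for every channel that the kernel polarizes. We prove the corresponding law near $Z=1$ as well. In general the mean $E$ and the variance $V$ are not single-letter quantities, and a fraction $\pi$ of the synthetic channels may be exactly noiseless. If polarization is exponentially fast, which we show to be automatic when the exponents at both ends are positive, then the error probability under successive cancellation satisfies
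$\log(-\log \PP_e^{\rm SC})=nE+\sqrt{nV}\,Q^{-1}\big(\frac{R-\pi}{I(W)-\pi}\big)+O(1)$.
The order of the remainder is optimal.
\end{abstract}

\section{Introduction}
Ar{\i}kan \cite{Ari09} obtained polar codes by iterating a linear map on two bits. The same recursion makes sense for any bijection, and we work in this generality, following Mori and Tanaka \cite{MT10}. Fix a set $\cX$ of $q\ge2$ symbols, an integer $\ell\ge2$, and a bijection $g:\cX^\ell\to\cX^\ell$, called the kernel. Let $W$ be a memoryless channel with input alphabet $\cX$. No symmetry is assumed. Take $U_1,\dots,U_\ell$ independent and uniform, and send $g(U_1,\dots,U_\ell)$ through $\ell$ copies of $W$. We denote by $W^i$ the channel from $U_i$ to the outputs together with $U_1,\dots,U_{i-1}$.

Repeating this step gives an $\ell$-ary tree of channels. Its vertices are the words $w=w_1\cdots w_n$ over $\{1,\dots,\ell\}$, and $w$ carries the channel $W^w=(\cdots(W^{w_1})\cdots)^{w_n}$. The first $n$ steps amount to one bijection $X=g_n(U)$ of $\cX^N$, $N=\ell^n$. Its inputs $U_w$ are indexed by the words of length $n$ in lexicographic order, and $W^w$ is the channel from $U_w$ to the $N$ outputs together with the earlier inputs $U_{<w}$.

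Let $I(W)\in[0,1]$ be the mutual information for a uniform input, in $q$-ary units. The Bhattacharyya parameters are\footnote{For continuous outputs, read sums over $y$ as integrals. We write $\log$ for the logarithm in base $2$.}
\[
Z_{x,x'}(W)=\sum_y\sqrt{W(y|x)W(y|x')},\qquad Z(W)=\frac1{q(q-1)}\sum_{x\ne x'}Z_{x,x'}(W).
\]
Let $B_1,B_2,\dots$ be independent uniform letters, and put $W_n=W^{B_1\cdots B_n}$, $Z_n=Z(W_n)$ and $I_n=I(W_n)$. By the chain rule $I_n$ is a martingale. We say that $g$ \emph{polarizes} $W$ if its limit lies in $\{0,1\}$ almost surely. In that case $g$ also polarizes every $W^w$. Let $Q$ be the tail function of the standard normal law. Our starting point is the following refinement of the theorem of Ar{\i}kan and Telatar \cite{ArT09}; see also Tanaka and Mori \cite{TM10}.

\begin{theorem}[Hassani and Urbanke \cite{HU10}]\label{thm:HU}
Let $g$ be Ar{\i}kan's kernel, let $W$ be a binary memoryless symmetric (BMS) channel, and let $s_n=\frac n2+\frac t2\sqrt n+o(\sqrt n)$. Then
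\[
\PP(Z_n\le 2^{-2^{s_n}})\to I(W)Q(t),\qquad \PP(Z_n\ge 1-2^{-2^{s_n}})\to (1-I(W))Q(t).
\]
\end{theorem}

Hassani, Mori, Tanaka and Urbanke \cite{HMTU13} extended this to binary linear kernels. For the second limit they assume that the partial distances of the dual kernel are ordered. Linear kernels over finite fields are treated in \cite{MT14}, and the exponents of binary nonlinear kernels in \cite{PSLEV15}. These analyses use the fact that one step raises a single parameter to a power that depends only on the letter $B_n$.

For a general kernel this fails, because different pairs of symbols have different partial distances and the kernel mixes the pairs. Mori and Tanaka \cite{MT10} bounded the first-order term between $\frac n\ell\sum_i\log D^{(i)}_{\min}$ and $\frac n\ell\sum_i\log D^{(i)}_{\max}$. Here the minimum and maximum are over pairs of symbols, and the upper bound assumes that all $Z_{x,x'}(W)$ are positive. The gap between these bounds hides the dependence on the rate.

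In this paper we prove both halves of Theorem~\ref{thm:HU} for general kernels, and we reduce the remainder in the first half from $o(\sqrt n)$ to $O(1)$. The main observation is that polarization of a single channel already forces the partial distances of $g_n$ to be almost multiplicative along the tree. Section~\ref{sec:main} states the results. In Section~\ref{sec:proof} we study the process of partial distances and then compare it with $Z_n$. The proofs of the channel inequalities are collected in the appendix.

\section{Main Results}\label{sec:main}
Let $w$ be a word of length $n$. Its \emph{partial distance} $D(w)$ is the least Hamming distance between $g_n(\mathbf u)$ and $g_n(\mathbf u')$ over all inputs that first differ at the index $w$. Its \emph{dual partial distance} $D^\perp(w)$ is the least size of a set $S$ of positions such that $U_w$ is not independent of $(X_S,U_{<w})$. Put
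\[
E=\lim_{n\to\infty}\frac1n\EE[\log D(B_1\cdots B_n)],\qquad V=\lim_{n\to\infty}\frac1n{\rm Var}[\log D(B_1\cdots B_n)],
\]
and define $E^\perp,V^\perp$ in the same way from $D^\perp$. These numbers depend only on $g$. We shall see that $E$ always exists, and that $E>0$ if and only if $D(w)\ge2$ for some $w$. The same holds for $E^\perp$. Finally, let
\[
\pi=\PP(Z_n=0\text{ for some }n),\qquad \pi^\perp=\PP(Z_n=1\text{ for some }n).
\]

\begin{theorem}\label{thm:law}
Let $g$ be any kernel and let $W$ be a channel that $g$ polarizes.
\begin{enumerate}
\item If $E>0$ and $\pi<I(W)$, then $V$ exists and is positive, and uniformly in $s\ge0$,
\begin{equation}\label{eq:good}
\PP(Z_n\le2^{-2^s})=\pi+(I(W)-\pi)\,Q\Big(\frac{s-nE}{\sqrt{nV}}\Big)+o(1).
\end{equation}
\item If $E^\perp>0$ and $\pi^\perp<1-I(W)$, then $V^\perp$ exists and is positive, and uniformly in $s\ge0$,
\begin{equation}\label{eq:bad}
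\PP(Z_n\ge1-2^{-2^s})=\pi^\perp+(1-I(W)-\pi^\perp)\,Q\Big(\frac{s-nE^\perp}{\sqrt{nV^\perp}}\Big)+o(1).
\end{equation}
\end{enumerate}
\end{theorem}

{\em Discussion:} The hypothesis of polarization is necessary, since \eqref{eq:good} and \eqref{eq:bad} together imply it. The other hypotheses exclude only the cases in which the Gaussian term degenerates. For binary kernels, and for linear kernels over a field, $D$ and $D^\perp$ are multiplicative in the letters. Then $E$ and $V$ are the mean and the variance of $\log D(B_1)$. For Ar{\i}kan's kernel they are $\frac12$ and $\frac14$ at both ends, which gives Theorem~\ref{thm:HU}. For binary linear kernels, part 2) removes the ordering assumption of \cite{HMTU13}.

We say that polarization is \emph{exponentially fast} if $\epsilon_n=\EE\sqrt{I_n(1-I_n)}$ decays exponentially in $n$.

\begin{theorem}\label{thm:rate}
Let $g$ polarize $W$.
\begin{enumerate}
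\item If $E>0$ and $E^\perp>0$, then polarization is exponentially fast.
\item If polarization is exponentially fast, then the error term in \eqref{eq:good} is $O(n^{-1/2})$. The error term in \eqref{eq:bad} is $O(n^{-1/2})$ if $q=2$, and it is $O(n^{-1/2}\log n)$ for any $q$ if the distributions $W(\cdot|x)$ are linearly independent.
\end{enumerate}
\end{theorem}

{\em Discussion:} The order $n^{-1/2}$ in \eqref{eq:good} cannot be improved for any kernel to which the theorem applies. Indeed, the law of $Z_{n+1}$ for $W$ is the average of the laws of $Z_n$ for $W^1,\dots,W^\ell$, and $I(W)$ and $\pi$ are the corresponding averages. At $s=nE$ the main terms for $n$ and $n+1$ differ by a quantity of order $n^{-1/2}$. So the error cannot be $o(n^{-1/2})$ for all of $W,W^1,\dots,W^\ell$. We do not know whether the factor $\log n$ is needed in \eqref{eq:bad}, or whether part 1) remains true when one exponent vanishes.

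Consider the polar code that sends information on the $\lceil NR\rceil$ channels $W^w$ with the smallest $Z$. The frozen symbols are uniform and known to the receiver. Let $\PP_e^{\rm SC}(n,R)$ be its block error probability under successive cancellation decoding.

\begin{corollary}\label{cor:sc}
Under the hypotheses of Theorem~\ref{thm:law}, part 1), for $\pi<R<I(W)$,
\[
\log(-\log\PP_e^{\rm SC}(n,R))=nE+\sqrt{nV}\,Q^{-1}\Big(\frac{R-\pi}{I(W)-\pi}\Big)+o(\sqrt n).
\]
If polarization is exponentially fast, then $o(\sqrt n)$ can be replaced by $O(1)$.
\end{corollary}

The partial distances can be computed recursively. For an array $L=(L_{x,x'})$ with entries in $[0,\infty]$ and zero diagonal, put
\[
T_w(L)_{x,x'}=\min\sum_{j=1}^N L_{g_n(\mathbf u)_j,\,g_n(\mathbf u')_j}\qquad(x\ne x'),
\]
where the minimum is over $\mathbf u_{<w}=\mathbf u'_{<w}$, $\mathbf u_w=x$, $\mathbf u'_w=x'$. Let $\one$ be the array with ones off the diagonal. Then $D(w)$ is the least off-diagonal entry of $T_w(\one)$, and we shall see that $T_{wi}(\one)=T_i(T_w(\one))$.

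\begin{example}[The single-letter formula fails]
On $\mathbb Z_3$ let $\phi(0)=\phi(1)=1$ and $\phi(2)=2$. Let $g$, with $\ell=4$, consist of one step of $(u_1+\phi(u_2),u_2)$ followed by one step of $(u_1+u_2,u_2)$. The second stage makes $g$ polarize every channel, by the argument of \cite{STA09}, and it makes both exponents positive. Write $(\alpha,\beta)$ for the symmetric array with $L_{0,1}=\alpha$ and $L_{0,2}=L_{1,2}=\beta$, and let $\mu=\min(\alpha,\beta)$. The branches $1,2$ of the first stage send $(\alpha,\beta)$ to $(\beta,\mu)$ and $(\alpha,\beta+\mu)$. The branches $-,+$ of the second stage send it to $(\mu,\mu)$ and $(\alpha+\mu,\beta+\mu)$. The four letters have partial distances $1,2,1,2$, so the single-letter formula gives $\frac12$. But the word $(2,+)(1,+)(2,+)$ sends $(1,1)$ to $(10,13)$. Its partial distance is $10>2^3$, and by \eqref{eq:super} below $E>\frac12$.
\end{example}

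\begin{example}[The term $\pi$ occurs]
On $\mathbb F_5$ let $g(u_1,u_2)=(u_1+2u_2,u_2)$, which polarizes every channel \cite{MT14}. Let $W$ add $0$ or $1$ with equal probability. Then $W^2$ is noiseless, by Shannon's zero-error code for the pentagon, while all $Z_{x,x'}(W^1)$ are positive. Hence $\pi=\frac12<I(W)=\log_5\frac52$.
\end{example}

\begin{example}[Multilevel polarization is not enough]
On $\mathbb F_2^2$, with $\ell=4$, apply $(u_1+u_3,u_2+u_4,u_3,u_4)$ to the first bits and $(u_1+u_2,u_2,u_3+u_4,u_4)$ to the second bits. For a product $W'\times W''$ of BMS channels, $W_n$ is the product of two independent Ar{\i}kan processes. So it polarizes in the multilevel sense of \cite{Nas17}. By Theorem~\ref{thm:HU}, $\PP(Z_n\le2^{-2^{s_n}})\to I(W')I(W'')Q(t)^2$, which is not a Gaussian tail.
\end{example}

\section{Proof of the Main Results}\label{sec:proof}
The letters $c,C$ denote positive constants that may change from line to line. They depend only on $g$, except in Sections~\ref{sec:law} and \ref{sec:rate}, where they may also depend on $W$.

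\subsection{Channel parameters}
We treat the two ends together. Let $X$ be a uniform input of $W$, let $Y$ be the output, and let $p_Y$ be the posterior distribution of $X$. We define three parameters $J$, $a$, $b$, with $0\le a\le b\le\infty$.

At the \emph{reliable end}, $J(W)=1-I(W)$. We put $L_{x,x'}(W)=-\log Z_{x,x'}(W)$, and we let $a(W)$ and $b(W)$ be the least and the greatest of these numbers over $x\ne x'$.

At the \emph{noisy end}, $J(W)=I(W)$. We put $\|\phi\|_W=\EE\big|\EE[\phi(X)|Y]\big|$, and we let $2^{-a(W)}$ and $2^{-b(W)}$ be the greatest and the least value of $\|\phi\|_W$ over real functions with $\EE\phi(X)=0$ and $\EE\phi(X)^2=1$. Thus $b(W)<\infty$ exactly when the $W(\cdot|x)$ are linearly independent. At this end $D,E,V,\pi$ stand for $D^\perp,E^\perp,V^\perp,\pi^\perp$.

At both ends,
\begin{equation}\label{eq:equiv}
c\,a(W)-C\le-\log J(W)\le C\,a(W)+C .
\end{equation}
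The same holds with $J$ replaced by $Z$ or by the symbol error probability $P_e$ at the reliable end, and by $1-Z$ at the noisy end. To see this, let $d$ be the distance from $p_Y$ to the nearest vertex of the simplex, respectively to its center. Each of these quantities is the expectation of a function of $p_Y$ lying between $cd^2$ and $C\sqrt d$. Moreover $2^{-a}$ is within a constant factor of $Z$, respectively of $\EE d$. Now apply Jensen's inequality.

The next three lemmas are proved in the appendix.

\begin{lemma}\label{lem:step}
There is $c_0\ge1$ such that for every channel $W$ and every word $w$, with $N=\ell^{|w|}$,
\begin{equation}\label{eq:step}
D(w)a(W)-c_0N\le a(W^w)\le D(w)b(W)+c_0N,\qquad b(W^w)\le N(b(W)+c_0).
\end{equation}
At the reliable end, each entry of $L(W^w)$ is within $c_0N$ of the corresponding entry of $T_w(L(W))$.
\end{lemma}

Take erasure channels with $a,b=t+O(1)$ and let $t\to\infty$. Then $a(W^w)/t\to D(w)$. Applying \eqref{eq:step} to $W^u$ gives
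\begin{equation}\label{eq:super}
D(u)D(v)\le D(uv)\le\ell^{|u|}D(v).
\end{equation}
By Fekete's lemma, $E$ exists and equals $\sup_n\frac1n\EE\log D(B_1\cdots B_n)$. The same limit shows that $T_{wi}(\one)=T_i(T_w(\one))$. It also shows that $D$ is multiplicative when $q=2$, since then $a=b$, and when $g$ is linear over a field, since then erasure channels are mapped to erasure channels.

The following lemma is the key consequence of polarization. It says that a word of bounded length brings $b$ down to the order of $a$.

\begin{lemma}\label{lem:reset}
There are $K$ and $C$ such that every channel $W$ that $g$ polarizes, with $a(W)<\infty$, has a word $z$ of length $K$ with $b(W^z)\le C(a(W)+1)$.
\end{lemma}

We call such a $z$ a \emph{reset word} for $W$. Put $J_n=J(W_n)$ and $\Omega_0=\{J_n\to0\}$. If $g$ polarizes $W$, then $\PP(\Omega_0\,|\,B_1,\dots,B_m)=1-J_m$.

\begin{lemma}\label{lem:takeoff}
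Let $E>0$ and let $g$ polarize $W$. There is $\gamma>0$ such that the events $\cT_m=\{a(W_k)\ge2^{\gamma k}\text{ for all }k\ge m\}$ satisfy $\PP(\Omega_0\setminus\cT_m)\to0$. The convergence is exponential if polarization is exponentially fast.
\end{lemma}

\subsection{Analyzing the process of partial distances}
In this part we assume the hypotheses of Theorem~\ref{thm:law} at the end under consideration. Put
\[
f(w)=\log D(w),\qquad F(u)=\sup_v\,[f(uv)-f(v)],\qquad \rho=F-f .
\]
By \eqref{eq:super}, we have $0\le f(u)\le F(u)\le|u|\log\ell$ and
\begin{equation}\label{eq:fF}
f(u)+f(v)\le f(uv)\le F(u)+f(v),\qquad f(u)+F(v)\le F(uv)\le F(u)+F(v).
\end{equation}
We write $\tf(w)=f(w)-E|w|$ and $\tF(w)=F(w)-E|w|$. A subscript $n$ means evaluation at $B_1\cdots B_n$. Our aim is the following estimate.

\begin{proposition}\label{prop:BE}
The limit $V$ exists and is positive, and $\sup_t|\PP(\tf_n\ge t\sqrt{nV})-Q(t)|\le C/\sqrt n$.
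\end{proposition}

Central limit theorems for almost additive functions were proved by Bj\"orklund and Hartnick \cite{BH11} and by Mathieu and Sisto \cite{MS20}. We need the sharp rate, and we give a direct proof. We first show that $f$ is almost additive.

\begin{lemma}\label{lem:add}
There is $C_0$ such that every word $u$ has a word $z$ of length $K$ with $F(uz)\le f(u)+C_0$.
\end{lemma}
\begin{IEEEproof}
Since $\pi<\PP(\Omega_0)$, the tree of $W$ contains channels for which $a$ is finite and arbitrarily large. Applying their reset words gives channels $W_{(j)}$, polarized by $g$, with $a_j=a(W_{(j)})\to\infty$ and $b(W_{(j)})\le Ca_j<\infty$. Pass to a subsequence along which the channels $W_{(j)}^u$ have a common reset word $z$. For any fixed $v$, as $j\to\infty$, Lemmas~\ref{lem:step} and \ref{lem:reset} give
\[
D(uzv)a_j-O(1)\le a(W_{(j)}^{uzv})\le D(v)b(W_{(j)}^{uz})+O(1)\le CD(v)a(W_{(j)}^u)+O(1)\le CD(v)D(u)a_j+O(1).
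\]
Divide by $a_j$ and let $j\to\infty$.
\end{IEEEproof}

In particular $\rho(uz)\le C_0$. Hence there is $\theta<1$ with the following property: whatever the word $u$, the probability that $\rho$ exceeds $C_0$ after each of $d$ random letters appended to $u$ is at most $C\theta^d$. Let $r(u)$ be the least number of final letters whose deletion from $u$ leaves a word with $\rho\le C_0$. Then $\rho(u)\le C_0+r(u)\log\ell$. For every function $h\ge0$,
\begin{equation}\label{eq:dec}
\EE[h(\tf_n);\,r_n=d]\le C\theta^d\,\EE\Big[\sup_{|x|\le C(1+d)}h(\tf_n+x)\Big].
\end{equation}
Indeed, let $u$ consist of the first $n-d$ letters. If $r_n=d$, then $|\tf_n-\tf(u)|\le C(1+d)$. Given $u$, this event has probability at most $C\theta^d$. Finally, putting $d$ fresh letters in front of $u$ changes $\tf(u)$ by at most $Cd$ and restores the law of $\tf_n$.

Thus $\rho_n$ has exponential tails, uniformly in $n$. By \eqref{eq:fF} we get $0\le\EE f_{m+k}-\EE f_m-\EE f_k\le C$, and so $\EE\tf_n=O(1)$. Let $\psi_n(s)=\EE e^{s\tf_n}$ and $\Lambda_n=\ln\psi_n$, and let $\kappa_n$ be the third central moment of $f_n$.

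\begin{lemma}\label{lem:exp}
For real $s$ we have $\Lambda_n(s)\le Cns^2+C|s|$. The limit $V$ exists and is positive. There is $c_1>0$ such that for complex $|s|\le c_1/\sqrt n$,
\begin{equation}\label{eq:exp}
\Lambda_n(s)=\tfrac12nVs^2+\tfrac16\kappa_ns^3+O(|s|).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Reveal the letters from last to first. Given a suffix $v$, the conditional mean of $f_n$ is $f(v)+\EE f_{n-|v|}+O(1)$. By \eqref{eq:super} this martingale has bounded increments, and the Azuma--Hoeffding bound gives the first claim.

Consequently $|\psi_n-1|\le\frac14$ on the disc $|s|\le c_1/\sqrt n$, if $c_1$ is small. Let $n=m+k$. Since $0\le f(uv)-f(u)-f(v)\le\rho(u)$, the Cauchy--Schwarz inequality gives $|\psi_n-\psi_m\psi_k|\le C|s|$ on this disc. Hence $|\Lambda_n-\Lambda_m-\Lambda_k|\le C/\sqrt n$ there. Let $v_n$ be the variance of $f_n$, and let $R_n$ be $\Lambda_n$ minus its cubic Taylor polynomial. Cauchy's estimates and the Schwarz lemma give
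\[
|v_n-v_m-v_k|\le C\sqrt n,\qquad |R_n-R_m-R_k|\le Cn^{3/2}|s|^4 .
\]
Induction with $m=\lfloor n/2\rfloor$ shows that $|R_n|\le Cn^{3/2}|s|^4$. By doubling, $V_m=\lim_jv_{2^jm}/(2^jm)$ exists and $|v_m-mV_m|\le C\sqrt m$. Also $|v_{2^jm}-mv_{2^j}|\le Cm^{3/2}2^{j/2}$, so $V_m=V_1$. Thus $v_n=nV+O(\sqrt n)$, and \eqref{eq:exp} follows.

It remains to show that $V>0$. There are words of every length with $f=0$. For $D$, consider two inputs whose images are at distance one. For $D^\perp$, apply the chain rule to $I(U;X_1)>0$. Choose $r_0$ with $\PP(\rho_m\le r_0)\ge\frac12$ for all $m$, and then $k>K$ with $\EE f_k\ge r_0+C_0+1$. By Lemma~\ref{lem:add} there is a word $y_0$ of length $k$ with $F(y_0)\le C_0$. If $\rho(u)\le r_0$, then $f(uy_0v)\le f(u)+f(v)+r_0+C_0$. The mean of $f(uyv)$ over all $y$ of length $k$ exceeds this bound by at least $1$. Now reveal the letters from first to last, $k$ at a time. Each full block contributes a martingale increment with second moment at least $\ell^{-k}/2$. Hence $V\ge\ell^{-k}/(2k)$.
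\end{IEEEproof}

The argument above only gives $\kappa_n=O(n\log n)$. To remove the logarithm we cut a word of geometric length at the maximum of its path, as in the Wiener--Hopf factorization of a random walk \cite{Fel71}.

\begin{lemma}\label{lem:skew}
We have $\kappa_n=O(n)$.
\end{lemma}
\begin{IEEEproof}
Let $s$ be real and small. Summing \eqref{eq:dec} over $d$ with $h(x)=e^{sx}$ gives $\EE e^{s\tF_n}=e^{O(|s|)}\psi_n(s)$. By \eqref{eq:fF}, $\Lambda_{m+k}=\Lambda_m+\Lambda_k+O(|s|)$. So there is a convex function $\Lambda$ such that, uniformly in $n$,
\begin{equation}\label{eq:pressure}
\ln\EE e^{s\tf_n}=n\Lambda(s)+O(|s|),\qquad \ln\EE e^{s\tF_n}=n\Lambda(s)+O(|s|).
\end{equation}
Moreover $cs^2\le\Lambda(s)\le Cs^2$. The upper bound comes from Lemma~\ref{lem:exp}. For the lower bound, use \eqref{eq:exp} and the crude estimate $|\kappa_n|\le Cn^{3/2}$, with $ns^2$ close to a small constant.

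Fix a small $s>0$. Choose $s'>0$ with $\Lambda(-s')=\Lambda(s)$, and put $\lambda=e^{-\Lambda(s)}$. Then $s'$ is of order $s$ and $1-\lambda$ is of order $s^2$. Draw a word $w$ with probability $(1-\lambda)(\lambda/\ell)^{|w|}$. Let $M_f$ and $M_F$ be the maxima of $\tf$ and $\tF$ over the prefixes of $w$. Let $M_-$ be the maximum of $-\tf$ over its suffixes. The empty word is included in each case. We claim that for $x>0$,
\begin{equation}\label{eq:tails}
\PP(M_f\ge x)\le e^{-sx+Cs},\qquad \PP(M_F\ge x)\ge e^{-sx-Cs},\qquad \PP(M_-\ge x)=e^{-s'x+O(s)}.
\end{equation}
For the first bound, note that $\PP(M_f\ge x)=\sum_u(\lambda/\ell)^{|u|}$, where $u$ runs over the words along which $\tf$ first reaches $x$ at the last letter. Sort the words of length $n$ by their prefix of this form. Then \eqref{eq:fF} gives
\[
\lambda^n\psi_n(s)\ge e^{sx}\sum_{|u|\le n}(\lambda/\ell)^{|u|}\,\lambda^{n-|u|}\psi_{n-|u|}(s).
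\]
All factors $\lambda^k\psi_k(s)$ are $e^{O(s)}$ by \eqref{eq:pressure}, and we let $n\to\infty$. For the second bound, stop when $\tF$ first reaches $x$ and use $\tf(uv)\le\tF(u)+\tf(v)$. The overshoot is at most $\log\ell$, and the words that never stop contribute at most $\lambda^ne^{sx}\to0$. For the third, apply the same decomposition to $\lambda^n\psi_n(-s')$, stopping at the shortest suffix $v$ with $-\tf(v)\ge x$. The overshoot is at most $E$, the words that never stop contribute at most $\lambda^ne^{s'x}$, and we use both bounds on $f(uv)$ in \eqref{eq:fF} and both parts of \eqref{eq:pressure}.

Integrating \eqref{eq:tails} gives $\EE M_f\le1/s+C$, $\EE M_F\ge1/s-C$ and $\EE M_-=1/s'+O(1)$. Cutting $w$ where $M_f$, respectively $M_-$, is attained gives
\[
M_f-M_-\le\tf(w)\le M_F-M_- .
\]
Since $\EE\tf(w)=O(1)$, both $1/s$ and $1/s'$ lie in the interval $[\EE M_f-C,\ \EE M_F+C]$.

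We show that this interval has bounded length. Let $u^*$ be the shortest prefix that attains $M_F$. Then $M_F-M_f\le\rho(u^*)\le C(1+r(u^*))$. Suppose that $r(u^*)=d$, and write $w=uyv$ with $uy=u^*$ and $|y|=d$. For every factorization $u=u'u''$,
\[
\tF(u')\le\tF(u^*)\le\tf(u)+C(1+d)\le\tF(u')+\tf(u'')+C(1+d).
\]
Hence $M_-(u)\le C(1+d)$. For every prefix $v'$ of $v$ we have $\tf(u^*)+\tF(v')\le\tF(u^*v')\le\tF(u^*)$. Hence $M_F(v)\le C(1+d)$. Given $u$, at most a fraction $C\theta^d$ of the words $y$ is possible. Summing over $u,y,v$ and using \eqref{eq:tails},
\[
\PP(r(u^*)=d)\le\frac{C\theta^d}{1-\lambda}\,\PP(M_-\le C(1+d))\,\PP(M_F\le C(1+d))\le C(1+d)^2\theta^d .
\]
Thus $\EE[M_F-M_f]\le C$, and therefore $|s-s'|\le Cs^2$.

By convexity, $\Lambda$ has slope $O(s)$ between $-s$ and $-s'$. So $\Lambda(s)-\Lambda(-s)=O(s^3)$. For large $n$ and $s=c_1/\sqrt n$, equations \eqref{eq:exp} and \eqref{eq:pressure} now give $\kappa_ns^3=O(ns^3+s)$, which is the claim.
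\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:BE}]
For real $t$ let $\varphi_n(t)=\psi_n(it)$, $\nu_n(t)=e^{-nVt^2/2}$ and $\delta_n=|\varphi_n-\nu_n|$. For $n\ge2$ put $m=\lfloor n/2\rfloor$ and $k=n-m$. Then
\begin{equation}\label{eq:cf}
|\varphi_n-\varphi_m\varphi_k|\le C|t|,\qquad |\varphi_m\varphi_k-\nu_n|\le\delta_m|\varphi_k|+\nu_m\delta_k .
\end{equation}
Choose $A$ so that $\nu_m,\nu_k\le\frac18$ whenever $nt^2>A$. Lemmas~\ref{lem:exp} and \ref{lem:skew} give $\delta_n\le C|t|$ for $nt^2\le c_1^2$. For small $t$, a bounded number of applications of \eqref{eq:cf} extends this to $nt^2\le A$. If $nt^2>A$ and $\delta_k\le\frac18$, then
\begin{equation}\label{eq:contract}
|\varphi_m\varphi_k-\nu_n|\le\tfrac14\delta_m+\tfrac18\delta_k .
\end{equation}
By induction on $n$ there is $t_0\in(0,1)$ such that $\delta_n\le C|t|\le\frac18$ for all $n$ and all $|t|\le t_0$. Below we decrease $t_0$ once more; the constants $C$ do not depend on it.

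Let $\|\cdot\|$ be the norm of $L^2[-t_0,t_0]$, and put $e_n=\|\delta_n/t\|$ and $e=\max(e_m,e_k)$. Splitting the range at $nt^2=A$ and using \eqref{eq:contract}, we obtain
\[
\|(\varphi_m\varphi_k-\nu_n)/t\|\le\tfrac38e+Cn^{-1/4},\qquad \|\varphi_m\|,\ \|\varphi_k\|\le t_0e+Cn^{-1/4}.
\]
Write $B_1\cdots B_n=uv$ with $|u|=m$. Let $S=\tf(u)+\tf(v)$ and $\omega=\sup_x\PP(x\le S\le x+1)$. Esseen's concentration inequality \cite[Ch.~1]{Pet95} gives
\[
\omega\le\frac C{t_0}\int_{-t_0}^{t_0}|\varphi_m\varphi_k|\,dt\le Ct_0e^2+\frac C{t_0\sqrt n}.
\]
The function $H(x)=\PP(S\le x)-\PP(\tf_n\le x)$ is nonnegative and has integral at most $\EE\rho_m\le C$. By \eqref{eq:dec},
\[
H(x)\le\sum_d\PP\big(r(u)=d,\ |S-x|\le C(1+d)\big)\le C\omega .
\]
The Fourier transform of $H$ has modulus $|\varphi_n-\varphi_m\varphi_k|/|t|$. By Plancherel's theorem, the norm of this function is at most $C\sqrt\omega$. If $t_0$ is small enough, we conclude that
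\[
e_n\le\tfrac12\max(e_m,e_k)+Ct_0^{-1/2}n^{-1/4}.
\]
Since $m\ge n/3$ and $3^{1/4}<2$, induction gives $e_n=O(n^{-1/4})$. Hence $\sup H\le C\omega=O(n^{-1/2})$. Finally, Esseen's smoothing inequality \cite[Ch.~XVI]{Fel71} bounds the distance between the distribution functions of $S$ and $\mathcal N(0,nV)$ by
\[
C\int_{-t_0}^{t_0}\frac{|\varphi_m\varphi_k-\nu_n|}{|t|}\,dt+\frac C{t_0\sqrt n}\le Ce_m\|\varphi_k\|+Ce_k\|\nu_m\|+\frac C{t_0\sqrt n}=O(n^{-1/2}).
\]
Adding $\sup H$ completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:law}}\label{sec:law}
Let $A_n=\log(-\log Z_n)$ at the reliable end, and $A_n=\log(-\log(1-Z_n))$ at the noisy end. Put $Q_n(s)=Q((s-nE)/\sqrt{nV})$. This function is Lipschitz with constant $C/\sqrt n$.

\subsubsection{Removing the degenerate paths}
Let $\sigma$ be the first time $k$ at which $a(W_k)=\infty$ or $b(W_k)<\infty$. By Lemma~\ref{lem:reset}, $\sigma$ has exponential tails. By \eqref{eq:step}, each of the two conditions persists once it holds. So the first occurs with probability $\pi$, and the event $\Omega_*=\Omega_0\cap\{b(W_\sigma)<\infty\}$ has probability $1-J(W)-\pi$. If $A_n\ge0$, then $J_n\le1-c$, by \eqref{eq:equiv} applied at the opposite end. Moreover $\PP(\Omega_0^c,J_n\le1-c)=\EE[J_n;J_n\le1-c]\le C\epsilon_n$. Thus, for $s\ge0$,
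\begin{equation}\label{eq:reduce}
\PP(A_n\ge s)=\pi+\PP(\Omega_*,A_n\ge s)+O(\epsilon_n+\PP(\sigma>n)).
\end{equation}

\subsubsection{The law of $f_n$ on $\Omega_*$}
Deleting the first $m$ letters changes $f_n$ by at most $m\log\ell$. So Proposition~\ref{prop:BE} gives $\PP(f_n\ge s\,|\,B_1,\dots,B_m)=Q_n(s)+O((1+m)/\sqrt n)$; for $m\ge\sqrt n$ this is trivial. Let $M_m=\PP(\Omega_*|B_1,\dots,B_m)$ and $M_{-1}=0$. Writing the indicator of $\Omega_*$ as the sum of the increments of $M_m$, we get, for every $k$,
\begin{equation}\label{eq:mix}
|\PP(\Omega_*,f_n\ge s)-\PP(\Omega_*)Q_n(s)|\le\EE|1_{\Omega_*}-M_k|+\frac C{\sqrt n}\sum_{m=0}^k(1+m)\,\EE|M_m-M_{m-1}|.
\end{equation}
Here $\EE|1_{\Omega_*}-M_k|\le\PP(\sigma>k)+2\epsilon_k$. Therefore the left side tends to $0$ uniformly in $s$. It is $O(n^{-1/2})$ if polarization is exponentially fast.

\subsubsection{Comparing $A_n$ with $f_n$}
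The error term in \eqref{eq:step} is exponential in the length of the word. We therefore use blocks whose lengths grow geometrically. Put $\delta=\gamma/(2\log\ell)$ and let $m$ be large. Cut $B_{m+1}\cdots B_n$ into blocks $u_1,\dots,u_p$, where a block that starts after time $t$ has length $\min(\lfloor\delta t\rfloor,n-t)$. Then $p\le C\log n$.

Work on the event $\Omega_*\cap\cT_m\cap\{\sigma\le m\}$. The channel $W'$ at the start of a block $u$ satisfies $2c_0\ell^{|u|}\le a(W')\le b(W')<\infty$. By \eqref{eq:step},
\[
\log a(W'^u)\ge\log a(W')+f(u)-1 .
\]
For the other direction, write $u=u'zu''$, where $z$ is a reset word for $W'^{u'}$ and $r'=|u''|$ is as small as possible. Then
\[
b(W'^u)\le C\ell^{r'}(a(W'^{u'})+1)\le C\ell^{r'}D(u)\,b(W').
\]
If there is no such factorization, the final bound holds with $r'=|u|$. Let $\beta_m$ be the largest finite value of $\log(1+b(W^w))$ over $|w|=m$. We sum these bounds over the blocks, and we use \eqref{eq:equiv} and
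$\sum_jf(u_j)\le f_n\le m\log\ell+\sum_jF(u_j)$. This gives
\[
|A_n-f_n|\le\beta_m+Cm+C\sum_{j=1}^p\big(1+r'_j+\rho(u_j)\big).
\]
Given the earlier blocks, $r'_j$ and $\rho(u_j)$ have uniformly exponential tails. By Chernoff's bound, the sum is at most $C\log n$ outside an event of probability $1/n$.

\subsubsection{Combining the bounds}
It follows that, uniformly in $s\ge0$, the difference $|\PP(A_n\ge s)-\pi-\PP(\Omega_*)Q_n(s)|$ is at most a constant times
\begin{equation}\label{eq:total}
\frac{\beta_m+m+\log n}{\sqrt n}+\PP(\Omega_0\setminus\cT_m)+\PP(\sigma>m)+\epsilon_n+\eta_n,
\end{equation}
where $\eta_n$ is the supremum over $s$ of the left side of \eqref{eq:mix}. Let $n\to\infty$ and then $m\to\infty$. Lemma~\ref{lem:takeoff} completes the proof.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:rate} and Corollary~\ref{cor:sc}}\label{sec:rate}
Part 1) is proved in the appendix. Assume that polarization is exponentially fast. If $b(W)<\infty$, then $\beta_m\le Cm$ by \eqref{eq:step}. Taking $m=\lceil C\log n\rceil$ in \eqref{eq:total} gives the bound $O(n^{-1/2}\log n)$.

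To remove the logarithm at the reliable end, we follow all entries of $L(W_k)$, one step at a time. Let $\hat L_k$ be obtained from $L(W_k)$ by raising every off-diagonal entry below $1$ to $1$, and let $\hat a_k=\max(a(W_k),1)$. Work on $\Omega_*$ and let $k\ge\sigma$. By Lemma~\ref{lem:step}, the off-diagonal entries of $\hat L_{k+1}$ and $T_{B_{k+1}}(\hat L_k)$ differ by at most $C$. The former are at least $1$ and the latter are at least $\hat a_k$. So their logarithms differ by at most $C/\hat a_k$.

Each $T_i$ is monotone and homogeneous of degree one. Hence it does not increase the largest difference between the logarithms of corresponding entries of two arrays. At time $\sigma$, the off-diagonal entries of $\hat L_\sigma$ and $T_{B_1\cdots B_\sigma}(\one)$ all lie in $[1,C\ell^\sigma]$. Therefore, for $n\ge\sigma$,
\[
|\log\hat a_n-f_n|\le C\Big(1+\sigma+\sum_{k<n}1/\hat a_k\Big).
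\]
Put $m=\lfloor n/2\rfloor$ and
\[
\Xi=C\Big(1+\min(\sigma,m)+\sum_{k<m}1/\hat a_k\Big).
\]
This is a function of $B_1,\dots,B_m$. For a suitable $C$ and large $n$, we have $|A_n-f_n|\le\Xi$ on $\Omega_*\cap\cT_m\cap\{\sigma\le m\}$. Since $\EE[1/\hat a_k;\Omega_0]\le2^{-\gamma k}+\PP(\Omega_0\setminus\cT_k)$, Lemma~\ref{lem:takeoff} gives
\[
\EE[\Xi;J_m\le\tfrac12]\le2\,\EE[\Xi;\Omega_0]\le C .
\]
Also $\PP(\Omega_0,J_m>\frac12)\le C\epsilon_m$. So, up to an exponentially small term,
\[
|\PP(\Omega_*,A_n\ge s)-\PP(\Omega_*,f_n\ge s)|\le\PP(J_m\le\tfrac12,\ |f_n-s|\le\Xi).
\]
Condition on $B_1,\dots,B_m$. The event on the right confines $f(B_{m+1}\cdots B_n)$ to a fixed interval of length $2\Xi+\rho_m$. By Proposition~\ref{prop:BE}, its probability is at most
\[
\frac C{\sqrt n}\,\EE[1+\Xi+\rho_m;\,J_m\le\tfrac12]=O(n^{-1/2}).
\]
Together with \eqref{eq:reduce} and \eqref{eq:mix}, this proves the claim for \eqref{eq:good}. At the noisy end with $q=2$ we have $a=b$. The same argument then applies, with the number $a$ in place of the array $L$ and with $T_i(a)=D(i)a$.

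For Corollary~\ref{cor:sc}, let $z_n$ be the largest value of $Z(W^w)$ in the information set. Inverting \eqref{eq:good} shows that $\log(-\log z_n)$ has the stated expansion, with remainder $O(1)$ when the error term in \eqref{eq:good} is $O(n^{-1/2})$. The probability $\PP_e^{\rm SC}$ lies between the maximum and the sum of $P_e(W^w)$ over the information set. By \eqref{eq:equiv}, $cz_n^C\le\PP_e^{\rm SC}\le CNz_n^c$. Hence the two double logarithms differ by $O(1)$.\hfill\IEEEQED

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:step}}
At the reliable end we use the computation of \cite{MT10}, keeping track of the pairs. We have
\[
Z_{x,x'}(W^w)=q^{1-N}\sum_{\mathbf u,\mathbf y}\Big(\sum_{\mathbf v,\mathbf v'}W^N(\mathbf y|g_n(\mathbf u,x,\mathbf v))\,W^N(\mathbf y|g_n(\mathbf u,x',\mathbf v'))\Big)^{1/2}.
\]
Keep one triple $(\mathbf u,\mathbf v,\mathbf v')$ for a lower bound, and use subadditivity of the square root for an upper bound. This shows that $Z_{x,x'}(W^w)$ is within a factor $q^N$ of $2^{-T_w(L(W))_{x,x'}}$. Since $a\one\le L\le b\one$, the bounds \eqref{eq:step} follow.

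At the noisy end we use an orthogonal expansion. For linear kernels, a Fourier bound of this type appears in \cite{WD21}. Let $e_0=1,e_1,\dots,e_{q-1}$ be an orthonormal basis for the uniform law on $\cX$. Expand functions on $\cX^N$ as $h=\sum_{\mathbf k}\hat h(\mathbf k)\prod_je_{k_j}(X_j)$, and let $|\mathbf k|$ be the number of nonzero $k_j$. For a function $\phi$ of mean zero and variance one, put $h_{\mathbf u}=\phi(U_w)1\{U_{<w}=\mathbf u\}$. Then
\begin{equation}\label{eq:norm}
\|\phi\|_{W^w}=\sum_{\mathbf u}\EE\big|\EE[h_{\mathbf u}|Y_1,\dots,Y_N]\big|.
\end{equation}
By the definition of $D^\perp$, we have $\hat h_{\mathbf u}(\mathbf k)=0$ for $|\mathbf k|<D^\perp(w)$. Also $|\hat h_{\mathbf u}(\mathbf k)|\le1$, and $\|e_k\|_W\le2^{-a(W)}$ for $k\ge1$. So $\|\phi\|_{W^w}\le q^{2N}2^{-a(W)D^\perp(w)}$. This is the first bound in \eqref{eq:step}.

For the other two we may assume that $b=b(W)<\infty$. Let $k\ge1$. On functions $\phi$ of mean zero, the linear form $\EE[\phi(X)|Y]\mapsto\EE[\phi(X)e_k(X)]$ has norm at most $2^b$ with respect to $L^1$. By the Hahn--Banach theorem it is represented by a bounded function of $Y$. Subtracting the mean of this function gives $\chi_k$ with $|\chi_k|\le2^{b+1}$ and $\EE[\chi_k(Y)|X]=e_k(X)$. With $\chi_0=1$, every $h$ satisfies
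\begin{equation}\label{eq:coef}
|\hat h(\mathbf k)|=\Big|\EE\Big[h\prod_j\chi_{k_j}(Y_j)\Big]\Big|\le2^{(b+1)|\mathbf k|}\,\EE\big|\EE[h|Y_1,\dots,Y_N]\big|.
\end{equation}
Choose $S$ with $|S|=D^\perp(w)$, and choose $x$ and $\mathbf u$, so that $h=(1\{U_w=x\}-\frac1q)1\{U_{<w}=\mathbf u\}$ has $\EE[h|X_S]\not\equiv0$. The values of $\EE[h|X_S]$ are integer multiples of $q^{-N-1}$. So some coefficient supported in $S$ has modulus at least $q^{-4N}$. Now \eqref{eq:norm} and \eqref{eq:coef} give the second bound. Finally, for every $\phi$ of mean zero and variance one, $h=\phi(U_w)$ has a coefficient of modulus at least $q^{-N/2}$. Since $\|\phi\|_{W^w}\ge\EE|\EE[h|Y_1,\dots,Y_N]|$, the third bound follows from \eqref{eq:coef}.\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:reset}}
We first show that nearby channels have nearby processes at all times. For channels with a common output alphabet, put $\|W-W'\|=\max_x\sum_y|W(y|x)-W'(y|x)|$.

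\begin{lemma}\label{lem:stable}
For all $n$, we have $\EE|I(W_n)-I(W'_n)|\le C\|W-W'\|^{1/2}$.
\end{lemma}
\begin{IEEEproof}
On input $x$, let $W''$ output $y$ with probability $\min(W(y|x),W'(y|x))$, and otherwise reveal $x$. Both $W$ and $W'$ are degraded versions of $W''$, and degradation passes to the synthetic channels. By the martingale property,
\[
\EE|I(W''_n)-I(W_n)|=I(W'')-I(W).
\]
The output of $W''$ is a function of the output of $W$ and of a flag. The flag is blank, except with probability at most $\|W-W'\|$, when it equals the input. So the right side is at most the entropy of the flag, which is at most $C\|W-W'\|^{1/2}$. The same holds for $W'$.
\end{IEEEproof}

Let $G(W)=\EE[p_Yp_Y^{\sf T}]$. This matrix belongs to the compact set $\mathcal G$ of symmetric positive semidefinite matrices with nonnegative entries and row sums $1/q$. For a word $v$, with $N=\ell^{|v|}$, let $m_{\mathbf u}$ be the vector with entries $\PP(U_{<v}=\mathbf u,U_v=x|Y_1,\dots,Y_N)$, $x\in\cX$. Then $m_{\mathbf u}=M_{\mathbf u}(p_{Y_1}\otimes\cdots\otimes p_{Y_N})$ for a fixed zero-one matrix $M_{\mathbf u}$. Put $\Gamma_v(G)=\sum_{\mathbf u}M_{\mathbf u}G^{\otimes N}M_{\mathbf u}^{\sf T}$. We have
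\[
\Gamma_v(G(W))=\EE\sum_{\mathbf u}m_{\mathbf u}m_{\mathbf u}^{\sf T},\qquad G(W^v)=\EE\sum_{\mathbf u}\frac{m_{\mathbf u}m_{\mathbf u}^{\sf T}}{\|m_{\mathbf u}\|_1}.
\]
These two matrices have the same zero entries and the same null space. The second dominates the first, both entrywise and in the semidefinite order.

Let $P_v(G)$ be the product of the off-diagonal entries of $\Gamma_v(G)$ at the reliable end, and $\det\Gamma_v(G)$ at the noisy end. These are polynomials, and they are nonnegative on $\mathcal G$. Let $\mathcal Z\subset\mathcal G$ be their common zero set. It contains the matrix of the noiseless channel, respectively of the useless channel. By Hilbert's basis theorem there is $K$ such that $\mathcal Z$ is already cut out by the words with $|v|\le K$.

The {\L}ojasiewicz inequality \cite[Cor.~2.6.7]{BCR98} states the following. If $\alpha,\beta$ are continuous semialgebraic functions on a compact semialgebraic set, and $\beta$ vanishes wherever $\alpha$ does, then $|\alpha|\ge c|\beta|^C$. Hence
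\begin{equation}\label{eq:loj}
\max_{|v|\le K}P_v(G)\ge c\,{\rm dist}(G,\mathcal Z)^C\qquad(G\in\mathcal G).
\end{equation}

Let $G_0\in\mathcal Z$ be nearest to $G(W)$, at distance $\delta$. We construct a channel $W'$ with $\|W-W'\|\le C\sqrt\delta$ and $G(W')\in\mathcal Z$.

At the reliable end, the diagonal of $G_0$ is positive. If $(G_0)_{x,x'}=0$, then
\[
\sum_y\min(W(y|x),W(y|x'))\le Z_{x,x'}(W)\le q\sqrt{G(W)_{x,x'}}\le q\sqrt\delta .
\]
For each such pair and each $y$, delete the smaller of the two probabilities. Move the deleted mass to new outputs that reveal the input. The resulting channel $W'$ satisfies $G(W')\le\lambda G_0$ entrywise, for some $\lambda$.

At the noisy end, let $\Pi$ be the orthogonal projection onto the range of $G_0$. This range contains the all-one vector $\mathbf e$. We have $\EE\|p_Y-\Pi p_Y\|_2^2={\rm tr}(({\rm Id}-\Pi)G(W))\le C\delta$. Put $W_y=(W(y|x))_{x\in\cX}$ and $\eta_y=\|W_y-\Pi W_y\|_\infty$. Then $\eta=\sum_y\eta_y\le C\sqrt\delta$. The vectors
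\[
W'_y=\frac{\Pi W_y+\eta_y\mathbf e}{1+\eta}\ge\frac{W_y}{1+\eta}
\]
define a channel with $\|W-W'\|\le2\eta$. They lie in the range of $G_0$, so $G(W')\preceq\lambda G_0$ for some $\lambda$.

The maps $\Gamma_v$ are homogeneous, and they are monotone for both orders. So in both cases $G(W')\in\mathcal Z$. At the reliable end, every $W'^v$ therefore has a pair of inputs with disjoint output supports. At the noisy end, every $G(W'^v)$ is singular, and hence far from the matrix ${\rm Id}/q$ of the noiseless channel. In both cases $J(W'^v)\le1-c$ for all $v$.

On the other hand, $g$ polarizes $W$, so $J(W_n)\to1$ with probability $J(W)$. Lemma~\ref{lem:stable} gives $cJ(W)\le C\delta^{1/4}$. By \eqref{eq:equiv} and \eqref{eq:loj}, some $v$ with $|v|\le K$ satisfies $P_v(G(W))\ge c2^{-Ca(W)}$. The entries and the eigenvalues of $\Gamma_v(G(W))$ are at most $1$. So the same lower bound holds for every off-diagonal entry of $G(W^v)$, respectively for its least eigenvalue. For any channel, $Z_{x,x'}\ge G_{x,x'}$, and $\|\phi\|_W\ge\phi^{\sf T}G\phi/\sqrt q$ when $\EE\phi(X)^2=1$. Hence $b(W^v)\le C(a(W)+1)$. By \eqref{eq:step}, we may extend $v$ to length exactly $K$.\hfill\IEEEQED

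\subsection{Proof of Lemma~\ref{lem:takeoff}}
The argument is of the kind used in \cite{ArT09,HU10}. Choose a word $w_0$, of length $k_0$, with $D(w_0)\ge2$. Start from a channel with $a\ge A$, where $A$ is large. Let $a_j$ be the value of $a$ after $j$ blocks of length $k_0$, and let $S_j$ count the blocks among them that equal $w_0$. With $c'=c_0\ell^{k_0}$, inequality \eqref{eq:step} gives
\[
a_j\ge2^{S_j}\Big(A-c'\sum_{i\le j}2^{-S_i}\Big).
\]
Put $\tau=1/(4c')$. By Hoeffding's inequality, with probability at least $1-C2^{-cA}$ we have $S_i\ge i\ell^{-k_0}/2$ for all $i\ge\tau A$. On this event the sum is at most $\tau A+C$, so $a_j\ge2^{S_j}A/2$. It follows that $a\ge2^{ck}$ after $k$ steps, for every $k\ge A$.

Now put $\eta=\epsilon_m+2^{-m}$. Then
\[
\PP(\Omega_0,J_m>\eta)=\EE[1-J_m;J_m>\eta]\le\epsilon_m/\sqrt\eta\le\sqrt\eta .
\]
If $J_m\le\eta$, then \eqref{eq:equiv} gives $a(W_m)\ge A=c\log(1/\eta)-C$, and we may take $c\le1$, so that $A\le m$. Applying the first paragraph to $W_m$, we get $\PP(\Omega_0\setminus\cT_{2m})\le C\eta^c$ for a suitable $\gamma$. Since $\epsilon_m\to0$, both claims follow.\hfill\IEEEQED

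\subsection{Proof of Theorem~\ref{thm:rate}, part 1)}
We follow the local-to-global scheme of B{\l}asiok, Guruswami, Nakkiran, Rudra and Sudan \cite{BGNRS22}. Put $\Psi(W)=\sqrt{I(W)(1-I(W))}$. By concavity, $\Psi(W_n)$ is a supermartingale. It suffices to find $k$ such that $\EE\Psi(W_k)\le\frac12\Psi(W)$ for every channel $W$ that $g$ polarizes.

Consider either end. By \eqref{eq:equiv} and \eqref{eq:step}, $J(W^w)\le C_kJ(W)^{cD(w)}$ for $|w|=k$, where $c$ does not depend on $k$. The exponent at this end is positive. So by \eqref{eq:super} we can choose $k$ with $\PP(cD(B_1\cdots B_k)<2)\le\frac1{100}$. The Cauchy--Schwarz inequality and the martingale property give
\[
\EE\sqrt{J_k}\le\tfrac1{10}\sqrt{J(W)}+\sqrt{C_k}\,J(W).
\]
Hence there is $\tau>0$ such that the required bound holds, for this and all larger $k$, whenever $I(W)\notin[\tau,1-\tau]$.

For the remaining channels it is enough to show that $\EE\Psi(W_k)\to0$ uniformly over the channels that $g$ polarizes. This follows if the set of all channels is totally bounded for the pseudometric $\sup_n\EE|I(W_n)-I(W'_n)|$, because $|\Psi(W)-\Psi(W')|\le|I(W)-I(W')|^{1/2}$.

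Partition the simplex into finitely many small cells, and let $W'$ output the cell that contains $p_Y$. Then $W'$ is a degraded version of $W$, so their distance equals $I(W)-I(W')$. This is uniformly small, because entropy is uniformly continuous. The channels with a fixed finite output alphabet form a totally bounded set by Lemma~\ref{lem:stable}. This completes the proof.\hfill\IEEEQED

\end{document}
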